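\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{On a short construction of global weak $L_3$-solutions to the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Seregin and \v Sver\'ak that every divergence free field in $L_3(\R^3)$ generates a global weak $L_3$-solution to the Navier-Stokes equations. The proof consists of one contraction argument, global in time, and one passage to the limit.
\end{abstract}

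\section{Introduction}

Our subject is the Cauchy problem for the incompressible Navier-Stokes equations
\begin{equation}\label{system}
\partial_tv+v\cdot\nabla v-\Delta v+\nabla q=0,\qquad \dv v=0
\end{equation}
in $Q_\infty=\R^3\times]0,\infty[$, with
\begin{equation}\label{ic}
v(\cdot,0)=v_0\in L_3(\R^3),\qquad \dv v_0=0.
\end{equation}

For large data of this kind, Kato's perturbation method \cite{Kato} gives a solution only on a short time interval. Leray's energy method \cite{Leray} is global but requires $v_0\in L_2$. Global solutions of infinite energy were constructed by Calder\'on \cite{Calderon} and Lemari\'e-Rieusset \cite{LR}. Later, Seregin and \v Sver\'ak \cite{SS} introduced weak $L_3$-solutions. Such a solution is the heat flow of $v_0$ plus a correction of finite energy that obeys a global and a local energy inequality. The main theorem of \cite{SS} says that one always exists.

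The proof in \cite{SS} has several stages. A mollified system is solved in balls by two applications of the Leray-Schauder principle, and the radius is sent to infinity. The velocity and the pressure are then split into four parts, each controlled by Solonnikov's coercive estimates. After the mollification is removed, the global energy inequality is recovered from the local one by cut-offs. In the extensions to Lorentz and Besov data \cite{BS,AB}, existence rests on a stability theorem and on solvability for better data. The simplest earlier proof known to us is that of Lai, Tang and Xu \cite{LTX}, written for the MHD system. They solve Leray's approximation directly in $\R^3$, first locally in time and then globally. They use the Aubin-Lions lemma and keep the coercive estimates and the four-part splitting.

Here we damp the convective term by a factor that depends on time only:
\begin{equation}\label{damped}
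\partial_tv+\frac{v\cdot\nabla v}{1+\eps\|v(\cdot,t)\|^2_{L_4}}-\Delta v+\nabla q=0,\qquad \dv v=0.
\end{equation}
The nonlinearity becomes bounded and globally Lipschitz. Hence Banach's theorem solves (\ref{damped}) in all of $Q_\infty$ at once, with the given $v_0$ and before any a priori estimate is known. The factor preserves the cancellation behind the energy identity, and the energy bound makes it tend to $1$ as $\eps\to0$. Both energy inequalities are then limits of the same identity, because the heat flow acts as a weight that turns local convergence into global convergence, see (\ref{weight}). No mollification of the equation, continuation in time, coercive estimate, splitting of the pressure or cut-off at infinity is needed.

Damping by a function of a norm is a borrowed idea. It defines the globally modified Navier-Stokes equations of Caraballo, Real and Kloeden \cite{CRK}, who used the Dirichlet norm. Versions with the $L_4$-norm, and their convergence to weak solutions of finite energy, appear in \cite{BCMV,KM}. The estimate (\ref{bound}) below is derived as in \cite{SS}. The formula for the pressure is classical, and our compactness argument is a form of that of Leray and Hopf \cite{Leray,Hopf}. What we add is that the damping also handles data of infinite energy and the local energy inequality, and that (\ref{weight}) gives the global inequality directly.

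Let us turn to precise statements. We write $\|\cdot\|_p$ for the norm of $L_p=L_p(\R^3)$, $(\cdot,\cdot)$ for the $L_2$ pairing, and $\|\cdot\|_{p,Q_T}$ for the norm of $L_p(Q_T)$, where $Q_T=\R^3\times]0,T[$. Further,
$$|u|^2_{2,Q_T}=\mathop{\rm ess\,sup}_{0<t<T}\|u(t)\|_2^2+\|\nabla u\|^2_{2,Q_T}.$$
Our conventions are $(a\otimes b)_{ij}=a_ib_j$, $(\dv F)_i=\partial_jF_{ij}$ and $F:\nabla u=F_{ij}\partial_ju_i$. The heat kernel is $\Gamma$, the heat semigroup is $S(t)$, and
$$V(t)=S(t)v_0.$$

\begin{definition}\label{def}
A field $v=V+u$ is a weak $L_3$-solution to (\ref{system}), (\ref{ic}) if there is a function $q$ such that $|u|_{2,Q_T}<\infty$ and $q\in L_{3/2}(0,T;L_{3/2,{\rm loc}}(\R^3))$ for every finite $T$, and the following conditions hold.

{\rm(i)} In the sense of distributions in $Q_\infty$,
$$\partial_tu-\Delta u+\dv(v\otimes v)+\nabla q=0,\qquad \dv u=0.$$

{\rm(ii)} The map $u:[0,\infty[\,\to L_2$ is weakly continuous, and $\|u(t)\|_2\to0$ as $t\downarrow0$.

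{\rm(iii)} For all $t>0$,
$$\frac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\,ds\le\int_0^t(V\otimes v,\nabla u)\,ds.$$

{\rm(iv)} For a.a.\ $t>0$ and all non-negative $\varphi\in C_0^\infty(Q_\infty)$,
\begin{multline}\label{lei}
\int_{\R^3}(\varphi|u|^2)(x,t)\,dx+2\int_{Q_t}\varphi|\nabla u|^2\,dxds\\
\le\int_{Q_t}\Big(2\varphi\,V\otimes v:\nabla u+|u|^2(\partial_t\varphi+\Delta\varphi)\\
+\big((|u|^2+2V\cdot u)\,v+2qu\big)\cdot\nabla\varphi\Big)\,dxds.
\end{multline}
\end{definition}

\begin{remark}\rm
This is Definition 1.3 of \cite{SS}, where $V,u,q$ are called $v^1,v^2,q^2$. The formula printed there has $2qv$ instead of $2qu$. That is a misprint: multiplying (i) by $2\varphi u$ gives $2qu$, and this is also the term obtained in \cite[Section 2]{SS}. Note that (iii) is (\ref{lei}) with $\varphi\equiv1$.
\end{remark}

The main result is the following, cf.\ \cite[Theorem 1.6]{SS}.

\begin{theorem}\label{existence}
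For every divergence free $v_0\in L_3$, there exists a weak $L_3$-solution to (\ref{system}), (\ref{ic}). Its pressure belongs to $L_{3/2}(Q_T)$ for every finite $T$, and (\ref{lei}) holds for all $t>0$ and all non-negative $\varphi\in C_0^\infty(\R^4)$.
\end{theorem}

The same tools give the stability and uniqueness theorems \cite[Theorems 1.7 and 1.13]{SS}.

\begin{theorem}\label{stability}
Let $v_n=V_n+u_n$ be weak $L_3$-solutions with initial data $v_{0,n}\rightharpoonup v_0$ in $L_3$. There is a weak $L_3$-solution $v=V+u$ with initial data $v_0$ such that, along a subsequence, $u_n\rightharpoonup u$ and $\nabla u_n\rightharpoonup\nabla u$ in $L_2(Q_T)$ for every finite $T$, and $v_n\to v$ in $L_{3,{\rm loc}}(Q_\infty)$.
\end{theorem}

\begin{theorem}\label{uniqueness}
If two weak $L_3$-solutions $v$ and $\tilde v$ have the same initial data and $v\in L_\infty(0,T;L_3)$, then they coincide in $Q_T$.
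\end{theorem}

For the last theorem we follow the scheme of Kozono and Sohr \cite{KS}. It avoids the regularity theorems of \cite{CKN,ESS}, on which the proof in \cite{SS} depends.

Theorem \ref{existence} is proved in Section 2. Sections 3 and 4 treat Theorems \ref{stability} and \ref{uniqueness} and play no part in that proof. The Appendix recalls the derivation of one known bound for the heat flow.

\section{Existence}

Below, $M\ge\|v_0\|_3$, the number $T$ is finite but arbitrary, and $c$ denotes absolute constants. We use four standard facts.

\smallskip
(A) We have $W^1_2\subset L_p$ for $2\le p\le6$, and $\|w\|_{10/3}\le c\|w\|_2^{2/5}\|\nabla w\|_2^{3/5}$. Hence $\|u\|_{10/3,Q_T}\le c|u|_{2,Q_T}$.

\smallskip
(B) Young's inequality for convolutions gives $\|\nabla S(t)f\|_4\le ct^{-7/8}\|f\|_2$, $\|V(t)\|_3\le M$ and $\|V(t)\|_4\le cMt^{-1/8}$. Also $\|V\|_{5,Q_\infty}\le cM$, see the Appendix.

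\smallskip
(C) The operator $\Pi F=(-\Delta)^{-1}\dv\dv F$, a sum of products of Riesz transforms, is bounded in $L_p$ for $1<p<\infty$, see \cite{Stein}.

\smallskip
(D) For $F\in L_2(Q_T)$, the function
$$u(t)=\G F(t):=-\int_0^t\dv S(t-s)\big(F+(\Pi F)I\big)(s)\,ds$$
is the only solution in $C([0,T];L_2)\cap L_2(0,T;W^1_2)$ of the heat equation
\begin{equation}\label{linear}
\partial_tu-\Delta u=-\dv F-\nabla\Pi F,\qquad u(0)=0.
\end{equation}
Since $\partial_tu\in L_2(0,T;W^{-1}_2)$, the equation may be tested with $\varphi u$, where $\varphi\equiv1$ or $\varphi\in C_0^\infty(\R^4)$; see \cite[Chapter 3]{LM}. The right hand side of (\ref{linear}) is divergence free, and therefore so is $u$.

\smallskip
By (B) and (C),
\begin{equation}\label{volterra}
\|\G F(t)\|_4\le c\int_0^t(t-s)^{-7/8}\|F(s)\|_2\,ds.
\end{equation}

We begin by solving the damped system (\ref{damped}).

\begin{pro}\label{approx}
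For every $\eps>0$, there is a field $v=V+u$ in $Q_\infty$ such that
$$u=\G(v\otimes b),\qquad b=\theta v,\qquad \theta(t)=\big(1+\eps\|v(t)\|_4^2\big)^{-1}.$$
Let $q=\Pi(v\otimes b)$. If $\varphi\equiv1$ or $\varphi\in C^\infty_0(\R^4)$, then (\ref{lei}), with $b$ in place of $v$, holds as an equality for all $t>0$. Moreover,
\begin{equation}\label{bound}
\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\,ds\le cM^4e^{cM^5}\sqrt t,\qquad t\ge0.
\end{equation}
\end{pro}

\begin{proof}
For $w\in L_4$, put $N(w)=w\otimes w/(1+\eps\|w\|_4^2)$, so that $\|N(w)\|_2\le1/\eps$. If $\alpha=\|w\|_4\ge\beta=\|z\|_4$, then
\begin{align*}
\|N(w)-N(z)\|_2&=\frac{\|w\otimes w-z\otimes z-\eps(\alpha^2-\beta^2)N(z)\|_2}{1+\eps\alpha^2}\\
&\le\frac{4\alpha\|w-z\|_4}{1+\eps\alpha^2}\le\frac2{\sqrt\eps}\|w-z\|_4.
\end{align*}
Consider the Banach space with the norm $\int_0^\infty e^{-\lambda t}\|v(t)\|_4\,dt$, where $\lambda>0$. It contains $V$. By (\ref{volterra}) and Fubini's theorem, the map $v\mapsto V+\G N(v)$ acts in this space with Lipschitz constant at most $c\eps^{-1/2}\lambda^{-1/8}$. For large $\lambda$, it therefore has a fixed point $v$. Since $v\otimes b=N(v)$ is bounded in $L_2$, fact (D) applies to $u=\G(v\otimes b)$.

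Test (\ref{linear}), where $F=v\otimes b$, with $2\varphi u$. The pressure contributes $2qu\cdot\nabla\varphi$, and the nonlinear term contributes
$$2\,v\otimes b:\nabla(\varphi u)=2\varphi\,V\otimes b:\nabla u+(|u|^2+2V\cdot u)\,b\cdot\nabla\varphi+b\cdot\nabla(\varphi|u|^2).$$
For a.a.\ $t$, the last term has zero integral over $\R^3$, because $b\in L_4$ is divergence free and $\varphi|u|^2\in W^1_{4/3}$. This proves the equality.

Now take $\varphi\equiv1$. Since $|b|\le|V|+|u|$, we find from (A) that
\begin{align*}
2(V\otimes b,\nabla u)&\le2\|V\|_4^2\|\nabla u\|_2+c\|V\|_5\|u\|_2^{2/5}\|\nabla u\|_2^{8/5}\\
&\le\|\nabla u\|_2^2+c\|V\|_4^4+c\|V\|_5^5\|u\|_2^2.
\end{align*}
Gronwall's lemma and (B) give (\ref{bound}).
\end{proof}

The next statement provides compactness.

\begin{pro}\label{compact}
Let $u_n:[0,\infty[\,\to L_2$ be weakly continuous and satisfy (\ref{bound}). Suppose that $\partial_tu_n-\Delta u_n=\dv G_n$ in $Q_\infty$, with $G_n$ bounded in each $L_{3/2}(Q_T)$. Then there is a weakly continuous $u$, satisfying (\ref{bound}), such that along a subsequence
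\begin{gather*}
u_n(t)\rightharpoonup u(t)\ \text{ in }L_2\text{ for all }t\ge0,\\
u_n\rightharpoonup u,\quad\nabla u_n\rightharpoonup\nabla u\ \text{ in each }L_2(Q_T),\\
u_n\to u\ \text{ in }L_3(K)\text{ for every bounded measurable }K\subset Q_\infty.
\end{gather*}
\end{pro}

\begin{proof}
For $w\in C_0^\infty(\R^3)$, the derivative $\frac d{dt}(u_n,w)=(u_n,\Delta w)-(G_n,\nabla w)$ is bounded in $L_{3/2}(0,T)$. By the Arzel\`a-Ascoli theorem and a diagonal choice, we may assume that $(u_n,w)$ converges locally uniformly on $[0,\infty[$ for a countable set of $w$ that is dense in $L_2$. By (\ref{bound}), the same is then true for all $w\in L_2$. This defines a weakly continuous $u$. The weak convergences in $L_2(Q_T)$ and the bound for $u$ follow from (\ref{bound}).

Let $z_n=u_n-u$ and $\delta>0$. The functions $S(\delta)z_n(x,t)=(z_n(t),\Gamma(x-\cdot,\delta))$ are uniformly bounded on $K\subset Q_T$ and tend to zero pointwise, hence in $L_2(K)$. By Plancherel's theorem and the inequality $1-e^{-a}\le\sqrt a$,
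$$\|z_n-S(\delta)z_n\|_{2,Q_T}\le\sqrt\delta\,\|\nabla z_n\|_{2,Q_T}.$$
As $\delta$ is arbitrary, $z_n\to0$ in $L_2(K)$. By (A), $z_n$ is bounded in $L_{10/3}(Q_T)$, so $z_n\to0$ in $L_3(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $u_n,v_n,b_n,\theta_n,q_n$ be given by Proposition \ref{approx} with $\eps=1/n$. By (\ref{bound}), (A) and (B), the fields $v_n$ and $b_n$ are bounded in $L_3(Q_T)$, in $L_{10/3}(Q_T)$ and in $L_2(0,T;L_4)$. Hence $v_n\otimes b_n$ and, by (C), $q_n$ are bounded in $L_{3/2}(Q_T)$. Proposition \ref{compact} gives a subsequence and a limit $u$, which satisfies (\ref{bound}) and (ii). Put $v=V+u$ and $q=\Pi(v\otimes v)$.

The damping disappears in the limit:
$$\int_0^T(1-\theta_n)\,dt\le\frac1n\int_0^T\|v_n\|_4^2\,dt\to0.$$
Since $v_n-v=u_n-u$ and $|b_n-v|\le|u_n-u|+(1-\theta_n)|v|$, both $v_n$ and $b_n$ tend to $v$ in $L_3(K)$ for bounded $K\subset Q_\infty$. Therefore $v_n\otimes b_n\rightharpoonup v\otimes v$ and $q_n\rightharpoonup q$ in $L_{3/2}(Q_T)$. This proves (i).

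The functions $|b_n-v|^2$ are bounded in $L_{5/3}(Q_T)$ and tend to zero in each $L_1(K)$. So they tend to zero weakly in $L_{5/3}(Q_T)$. But $|V|^2$ lies in the dual space $L_{5/2}(Q_T)$, and thus
\begin{equation}\label{weight}
\|V\otimes b_n-V\otimes v\|^2_{2,Q_T}=\int_{Q_T}|V|^2|b_n-v|^2\,dxdt\to0.
\end{equation}

Fix any $t>0$, take $\varphi\equiv1$ or $0\le\varphi\in C_0^\infty(\R^4)$, and let $n\to\infty$ in the equality of Proposition \ref{approx}. Its left hand side is lower semicontinuous under the weak convergence of $u_n(t)$ and $\nabla u_n$. The first term on the right converges by (\ref{weight}). The other terms contain derivatives of $\varphi$, so they vanish outside a bounded set $K$. They converge because $u_n\to u$ and $b_n\to v$ in $L_3(K)$, while $q_n\rightharpoonup q$ in $L_{3/2}(K)$. We obtain (\ref{lei}) for both kinds of $\varphi$, which gives (iii) and (iv).
\end{proof}

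\section{Weak Convergence of Initial Data}

Some properties of the solution just constructed are shared by all solutions.

\begin{pro}\label{any}
Every weak $L_3$-solution satisfies (\ref{bound}), and satisfies {\rm(iv)} for all $t>0$. Its pressure may be taken to be $\Pi(v\otimes v)$.
\end{pro}

\begin{proof}
The bound follows from (iii) by the last paragraph of the proof of Proposition \ref{approx}, with $b=v$. By (ii), the first term of (\ref{lei}) is lower semicontinuous in $t$. The other terms are continuous, so (\ref{lei}) extends to all $t$.

By (i), the distribution
$$h:=\nabla\big(\Pi(v\otimes v)-q\big)=\partial_tu-\Delta u+\dv(v\otimes v)+\nabla\Pi(v\otimes v)$$
is a divergence free gradient. Hence, for $\eta\in C_0^\infty(]0,\infty[)$, the field $\int h\eta\,dt$ is harmonic in $\R^3$. It belongs to $W^{-1}_2+W^{-1}_{3/2}$, since $v\in L_3(Q_T)$. Its mollifications are harmonic and lie in $L_2+L_{3/2}$, so they vanish by the mean value property. Thus $h=0$, and the two pressures differ by a function of $t$. Such a function affects neither (i) nor (iv), because $(u,\nabla\varphi)=0$.
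\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Let $M=\sup_n\|v_{0,n}\|_3$ and $q_n=\Pi(v_n\otimes v_n)$. By Proposition \ref{any}, $v_n$ is bounded in $L_3(Q_T)$, and Proposition \ref{compact} applies to $u_n$. Let $u$ be the limit, $v=V+u$ and $q=\Pi(v\otimes v)$.

Weak convergence of the data gives $V_n\to V$ pointwise, and $|V_n|\le cMt^{-1/2}$. So $V_n\to V$ in $L_6(K)$ for compact $K\subset Q_\infty$. It follows that $v_n\to v$ in $L_3(K)$, that $V_n\otimes v_n\to V\otimes v$ in $L_2(K)$, and that $q_n\rightharpoonup q$ in $L_{3/2}(Q_T)$. As in Section 2, we obtain (i), (ii) and, for all $t$, (iv).

To prove (iii), choose smooth functions $\zeta$ and $\chi$ with values in $[0,1]$. Let $\zeta\in C_0^\infty(\R^3)$ equal $1$ near the origin, and let $\chi(s)$ equal $0$ for $s\le1/2$ and $1$ for $s\ge1$. Use (\ref{lei}) with $\varphi(x,s)=\zeta(x/R)\chi(s/\delta)$ for $s\le t$. The coefficients of $\varphi$ and of its derivatives all lie in $L_1(Q_t)$. Hence the terms with $\nabla\varphi$ and $\Delta\varphi$ vanish as $R\to\infty$. By (\ref{bound}), the term with $\partial_t\varphi$ is $O(\sqrt\delta)$ uniformly in $R$. Letting $R\to\infty$ and then $\delta\to0$, we arrive at (iii).
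\end{proof}

\section{Uniqueness}

Let $f,g\in L_4$ be divergence free, with $w=g-f\in W^1_2$. We have $g\otimes g-f\otimes f=w\otimes g+f\otimes w$ and $(w\otimes g,\nabla w)=0$. The multiplicative inequality $\|w\|_4\le c\|w\|_2^{1/4}\|\nabla w\|_2^{3/4}$ then gives
\begin{equation}\label{diff}
(g\otimes g-f\otimes f,\nabla w)\le\|\nabla w\|_2^2+c\|f\|_4^8\|w\|_2^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
Write $v=V+u$ and $\tilde v=V+\tilde u$, with the pressures of Proposition \ref{any}. Since $\|u\|_4^2\le\|u\|_3\|u\|_6$, we have $v\otimes v\in L_2(Q_T)$. Hence $\partial_tu\in L_2(0,T;W^{-1}_2)$, $u\in C([0,T];L_2)$ and, by (D), $u=\G(v\otimes v)$.

We first compare the two solutions by Serrin's method \cite{Serrin}. Fix $t<T$, extend $u$ by zero to negative times, and let $u^h$ be its mollification in time. As $\tilde v\otimes\tilde v\in L_1(0,T;L_2)$, we may test the equation for $\tilde u$ with $u^h$ on $[0,t]$. The nonlinear term is
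$$(\tilde v\otimes\tilde v,\nabla u^h)=(V\otimes\tilde v+\tilde u\otimes V,\nabla u^h)-(\tilde u\cdot\nabla\tilde u,u^h).$$
Here $V\otimes\tilde v+\tilde u\otimes V\in L_2(Q_T)$ and $\tilde u\cdot\nabla\tilde u\in L_1(0,T;L_{3/2})$. As $h\to0$, we have $u^h\to u$ in $C([0,t];L_2)\cap L_2(0,t;W^1_2)$ and weakly-$*$ in $L_\infty(0,t;L_3)$. Also $\partial_tu^h\to\partial_tu$ in $L_2(0,t;W_2^{-1})$. Passing to the limit and using the equation for $u$, we get
$$(\tilde u(t),u(t))+2\int_0^t(\nabla\tilde u,\nabla u)\,ds=\int_0^t\big[(v\otimes v,\nabla\tilde u)+(\tilde v\otimes\tilde v,\nabla u)\big]\,ds.$$
In (iii), we may replace $V\otimes v$ by $v\otimes v$, since $(u\otimes v,\nabla u)=0$ for a.a.\ times. The same applies to $\tilde v$. Add these two inequalities and subtract the last identity. By (\ref{diff}), the difference $w=\tilde v-v$ satisfies
\begin{equation}\label{gronwall}
\|w(t)\|_2^2\le c\int_0^t\|v\|_4^8\|w\|_2^2\,ds,\qquad 0<t<T.
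\end{equation}

Let $t_0$ be the largest number in $[0,T]$ such that $w=0$ on $[0,t_0]$; it exists by (ii). Suppose that $t_0<T$. We shall show that $v\in L_8(t_0,t_0+\tau;L_4)$ for some $\tau>0$. Then (\ref{gronwall}) and Gronwall's lemma contradict the choice of $t_0$.

By weak continuity, $v(t_0)$ is divergence free and lies in $L_3$. Put $g(t)=v(t_0+t)$ and $A(t)=S(t)v(t_0)$. The semigroup property gives $g=A+\G(g\otimes g)$. Let $Y=L_8(0,\tau;L_4)$, where $\tau<T-t_0$. Since $\|A\|_4^8\le\|A\|_3^3\|A\|_5^5$, fact (B) shows that $\|A\|_Y\to0$ as $\tau\to0$. By the Hardy-Littlewood-Sobolev inequality \cite{Stein}, convolution with $|t|^{-7/8}$ is bounded from $L_4(\R)$ to $L_8(\R)$. So (\ref{volterra}) yields
$$\|\G(f_1\otimes f_2)\|_Y\le c_0\|f_1\|_Y\|f_2\|_Y,$$
with $c_0$ independent of $\tau$. Choose $\tau$ so that $\|A\|_Y\le1/(8c_0)$. As in \cite{Kato,Giga}, the map $f\mapsto A+\G(f\otimes f)$ is then a contraction of the closed ball of radius $1/(4c_0)$ in $Y$. Let $f$ be its fixed point.

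We have $g-f=\G(g\otimes g-f\otimes f)$, and this tensor lies in $L_2(Q_\tau)$. By (D) and (\ref{diff}),
$$\|(g-f)(t)\|_2^2\le c\int_0^t\|f\|_4^8\|g-f\|_2^2\,ds,\qquad 0<t<\tau.$$
Hence $g=f\in Y$, as required.
\end{proof}

\section{Appendix}

We recall the usual proof of the bound $\|V\|_{5,Q_\infty}\le cM$; see also \cite{Giga}. For $t>0$, the field $V$ and all its derivatives lie in $L_3$. Multiplying the heat equation by $|V|V$, we find
$$\frac13\frac d{dt}\|V\|_3^3+\int_{\R^3}|V||\nabla V|^2\,dx\le0.$$
So $f=|V|^{3/2}$ satisfies $|f|^2_{2,Q_T}\le cM^3$ for every $T$. By (A),
$$\|V\|^5_{5,Q_T}=\|f\|^{10/3}_{10/3,Q_T}\le cM^5.$$

\end{document}
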